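\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\begin{document}

\title{\textbf{Trajectory Codes from a Single List}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cells of a flash memory can only be raised between block erasures, and a
rewriting code seeks to fit many data updates into that interval. Jiang,
Langberg, Schwartz, and Bruck determined, up to constant factors, how many
updates can be guaranteed when the data moves along a graph of bounded
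out-degree. Their trajectory code is assembled from several smaller rewriting
codes and a counter, and it treats small and large degrees separately.

We give a short, self-contained proof of their theorem over its whole range of
parameters. The memory is used as one list of digits, written in unary in the
parities of cell pairs. A digit costs two cell levels, one to append it and one
to remove it. This yields one efficient code for all degrees. The matching upper
bound follows from a geometric series.
\end{abstract}

\begin{IEEEkeywords}
flash memory, rewriting, write-once memory, trajectory codes, position modulation
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{A}{flash} cell holds one of $q$ charge levels. Its level can be
raised on its own, but can be lowered only by erasing a large block of cells,
which wears the device. One therefore looks for representations of data that
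survive many updates while the levels only rise. How many updates are possible
depends on how freely the data may change. We study this question in the model
of Jiang, Langberg, Schwartz, and Bruck~\cite{JLSB}.

\begin{definition}
(\textsc{Memory})
A \emph{state} of $n$ cells with $q\ge2$ levels is a vector
$\vec c\in\{0,\dots,q-1\}^n$. Its \emph{weight} is $w(\vec c)=\sum_i c_i$.
A state $\vec c\,'$ is \emph{above} $\vec c$ if $c_i'\ge c_i$ for all $i$.
\hfill$\Box$
\end{definition}

\begin{definition}
(\textsc{Data Graph})
A \emph{data graph} $\cD$ is a strongly connected directed graph without loops
on the values $\{0,\dots,L-1\}$. A \emph{rewrite} moves the data along an edge.
The graph is \emph{$\Delta$-restricted} if all its out-degrees are at most
$\Delta$.
\hfill$\Box$
\end{definition}

\begin{definition}
(\textsc{Rewriting Code})
A \emph{rewriting code} $\cC$ consists of a decoding function $F_d$ from states
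to values, and an update function $F_u$. Given a state $\vec c$ and the next
value $v$, the function $F_u$ either fails or returns a state above $\vec c$ that
decodes to $v$. We write $t(\cC)$ for the largest $t$ such that no sequence of
$t$ rewrites causes a failure.
\hfill$\Box$
\end{definition}

The cells start at level $0$, and storing the initial value is not counted as a
rewrite. (The proofs apply equally if the all-zero state already stores that
value.) Every rewrite raises the weight, so
\begin{equation}\label{eq:trivial}
t(\cC)\le n(q-1).
\end{equation}

Logarithms are to base $2$ unless marked otherwise. We assume
$2\le L\le 2^{n/16}$ and $1\le\Delta\le L-1$, and put
\[
\rho=\frac{n}{\log L}\ge16,\qquad
T=\frac{n(q-1)}{1+\log_\rho\Delta}.
\]
The main theorem of~\cite{JLSB} can be stated, with explicit constants, as
follows.

\begin{theorem}\label{thm:main}
Every $\Delta$-restricted data graph on $L$ vertices has an efficiently encodable
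and decodable rewriting code with $t(\cC)\ge T/160$. For some
$\Delta$-restricted data graph on $L$ vertices, every rewriting code has
$t(\cC)\le 13\,T$.
\end{theorem}

In this paper we prove Theorem~\ref{thm:main} from first principles, using a
simpler variant of the trajectory code. Section~\ref{sec:related} describes the
earlier proof and the ideas we borrow. Section~\ref{sec:code} presents the code,
proves both bounds, and recovers the forms in which they appear in~\cite{JLSB}.
Section~\ref{sec:conclusion} concludes.

\section{Overview of Related Results}\label{sec:related}

Rewriting codes go back to the write-once memories of Rivest and
Shamir~\cite{RS}, where $q=2$ and the data graph is complete. Floating codes and
buffer codes~\cite{JBB} treat two other families of graphs. General data graphs
were introduced in~\cite{JLSB}, together with the idea on which our code also
rests: record a vertex, called the \emph{anchor}, then record the next few edges
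by short labels, and then start again from a new anchor.

In~\cite{JLSB} the anchor and each label occupy their own registers. Each
register is a rewriting code for a complete graph, built from one or several
copies of a linear code of~\cite{RS}. The register sizes are chosen in two ways,
according to the size of $\Delta$, and a separate counter tells the decoder which
registers are current. We know of no other proof of the theorem.
Table~\ref{tab:compare} compares it with ours.

The closest precedent for our use of the cells is the position modulation code of
Wu and Jiang~\cite{WJ}. It groups binary cells in pairs, stores a message in the
positions of the marked pairs, and retires those pairs before the next write. Wu
and Jiang observed that their code can be used as a subcode of the trajectory
code; doing so leaves the registers and the counter in place. From Mahdavifar
\emph{et al.}~\cite{MSVWY} we take the device of reading a bit as the parity of a
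group of cells whose top level is even, while skipping the full groups.

What we add is to combine these devices with unary coding, so that a stored
message can be \emph{extended} by marking one more pair. The anchor and all the
labels then share one list, and the length of that list does the work of the
counter.

Our upper bound uses the weight-counting principle of~\cite{RS,JLSB}, with a
standard generating-function estimate. We apply it to the generalized de Bruijn
graphs of Imase and Itoh~\cite{II}. None of the cited results is assumed below.

\begin{table}[t]
\caption{Ingredients of the two proofs.}\label{tab:compare}
\centering
\begin{tabular}{|l|l|l|}
\hline
\textsc{Task} & \textsc{In \cite{JLSB}} & \textsc{This paper}\\
\hline\hline
Small alphabets & linear code of \cite{RS} & one unary digit\\
\hline
Large alphabets & product of linear codes & several digits\\
\hline
Using $q$ levels & layer by layer & parity\\
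\hline
Storing a path & anchor and edge registers & one list\\
\hline
Current position & separate counter & length of the list\\
\hline
Range of $\Delta$ & two constructions & one construction\\
\hline
Upper bound & binomial estimate, & geometric series\\
 & then a reduction & \\
\hline
\end{tabular}
\end{table}

\section{Single-List Trajectory Code}\label{sec:code}

\subsection{Code Outline}

We first make the memory behave as a list of base-$m$ digits that can be extended
or cleared. The list can hold on the order of $n/m$ digits at a time, and on the
order of $nq$ digits over its lifetime. We then keep an anchor and some edge
labels in the list, and clear it when the labels have become about as long as the
anchor. A rewrite thus costs, on average, a constant times the number of digits
in one label.

\subsection{Analysis for a List of Digits}

\begin{construction}\label{con:list}
Group the cells into $\floor{n/2}$ pairs. The \emph{level} of a pair is the sum of
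the levels of its two cells. A pair is \emph{full} at level $2(q-1)$, and
\emph{live} otherwise. The level of a live pair can be raised by one.

The \emph{word} of a state consists of the parities of the levels of its live
pairs, from left to right. It has a unique form
\[
0^{a_1}1\;0^{a_2}1\;\cdots\;0^{a_j}1\;0\cdots0,
\]
and the \emph{list} of the state is $(a_1,\dots,a_j)$. There are two operations.
\begin{itemize}
\item \emph{Append $a$.} Skip the first $a$ of the trailing zeros of the word, and
raise the pair of the next zero by one.
\item \emph{Clear.} Raise every pair of odd level by one. \hfill$\Box$
\end{itemize}
\end{construction}

Both operations do what their names say, because the top level $2(q-1)$ is even.
An append leaves its pair at an odd level, hence live, so it turns one $0$ of the
word into a $1$ and changes nothing else. A clear is always possible, since odd
pairs are live. It may shorten the word, but it leaves only zeros, and so the
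list is empty.

\begin{lemma}\label{lem:list}
Start from the all-zero state, and suppose that the clear operations so far have
removed $E$ digits in total. If
\[
Km+\frac{E}{q-1}\le\frac n2,
\]
then the word is long enough to hold any list of $K$ digits from
$\{0,\dots,m-1\}$.
\end{lemma}

\begin{IEEEproof}
Each passage of a pair from an odd level to an even level removes one digit. A
full pair has made $q-1$ such passages, so the number $f$ of full pairs is at
most $E/(q-1)$. The integer $Km+f$ is then at most $\floor{n/2}$. Hence the word
has length $\floor{n/2}-f\ge Km$, while each digit occupies at most $m$
positions.
\end{IEEEproof}

\subsection{Analysis for a Bounded-Out-Degree Data Graph}

\begin{construction}\label{con:code}
Label the edges leaving each vertex by distinct numbers from
$\{1,\dots,\Delta\}$. Let $m=\floor{\rho/8}\ge2$. Let $k$ and $s$ be the numbers
of base-$m$ digits of $L-1$ and of $\Delta$, respectively, and let
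$d=\floor{k/s}\ge1$. Using leading zeros, write every vertex with $k$ digits and
every label with $s$ digits.

To store a new value $v$, act on the list of Construction~\ref{con:list} as
follows.
\begin{itemize}
\item If the list is empty or has $k+ds$ digits, clear it and append the $k$
digits of $v$.
\item Otherwise, append the $s$ digits of the label of the edge from the current
value to $v$.
\end{itemize}
To decode, read the first $k$ digits as a vertex, and follow the edges named by
the remaining digits, $s$ at a time. States that do not describe a walk may be
decoded arbitrarily.
\hfill$\Box$
\end{construction}

After each update the list describes a walk that ends at the value just stored,
so decoding is correct. Both functions are efficient. They need only a scan of the
cells, a change of radix, and at most $d+1$ translations between an edge and its
label.

\begin{example}
Let $L=9$, and let the label $a\in\{1,2\}$ lead from $v$ to $v+a\bmod 9$. Take
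$12$ pairs of binary cells. To keep the example small we set $m=3$ directly, so
that $k=2$, $s=1$, and $d=2$. The data $3\to4\to6\to7\to8$ is stored as follows.
\[
\begin{array}{c|l|c}
\text{value}&\text{list}&\text{levels of the pairs}\\ \hline
3&(1,0)    &0\,1\,1\,0\,0\,0\,0\,0\,0\,0\,0\,0\\
4&(1,0,1)  &0\,1\,1\,0\,1\,0\,0\,0\,0\,0\,0\,0\\
6&(1,0,1,2)&0\,1\,1\,0\,1\,0\,0\,1\,0\,0\,0\,0\\
7&(2,1)    &0\,2\,2\,0\,2\,1\,0\,2\,1\,0\,0\,0\\
8&(2,1,1)  &0\,2\,2\,0\,2\,1\,0\,2\,1\,0\,1\,0
\end{array}
\]
In the last row the live pairs spell $001\,01\,01\,0$. This gives the anchor
$21_3=7$ followed by the label $1$.
\hfill$\Box$
\end{example}

\begin{theorem}\label{thm:lower}
The code $\cC$ of Construction~\ref{con:code} satisfies
\[
t(\cC)\ge\frac{n(q-1)}{32s}\ge\frac{T}{160}.
\]
\end{theorem}

\begin{IEEEproof}
A \emph{round} consists of storing an anchor and its $d$ labels. It uses
$k+ds\le2k$ digits. Since $k\le\ceil{\log L}\le\frac32\log L$ for every integer
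$L\ge2$, and $m\le\rho/8$, we have
\[
2km\le 3n/8.
\]
Clearing $j$ rounds removes at most $2kj$ digits. By Lemma~\ref{lem:list} with
$K=2k$, round $j+1$ can therefore be completed whenever
\[
\frac{2kj}{q-1}\le\frac n8.
\]
Thus more than $n(q-1)/(16k)$ rounds are completed. Each contains at least
$d\ge k/(2s)$ rewrites, which proves the first inequality. For the second,
$\rho<8(m+1)\le m^5$ gives $s\le1+\log_m\Delta\le5(1+\log_\rho\Delta)$.
\end{IEEEproof}

\subsection{Optimality of the Code Construction}

The following lemma holds without any restriction on $L$.

\begin{lemma}\label{lem:count}
Let $0<x<1$ and $r>0$ satisfy $x^{-r}(1-x)^{-n}\le L$. Every rewriting code for a
data graph with $L$ vertices and diameter at most $D$ has
\[
t(\cC)<D\left(1+\frac{n(q-1)}{r}\right).
\]
\end{lemma}

\begin{IEEEproof}
Let $\vec c$ be the current state. The number of states above $\vec c$ with weight
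less than $w(\vec c)+r$ is smaller than
\[
\sum_{\vec e\in\mathbb{Z}_{\ge0}^n}x^{\,w(\vec e)-r}=x^{-r}(1-x)^{-n}\le L,
\]
since each such state $\vec c+\vec e$ contributes more than $1$ to the sum. So
some value is stored by none of them. Moving the data to that value takes at most
$D$ rewrites and raises the weight by at least $r$. This can be repeated
$\floor{t(\cC)/D}$ times, whence $r\floor{t(\cC)/D}\le n(q-1)$.
\end{IEEEproof}

\begin{theorem}\label{thm:upper}
There is a $\Delta$-restricted data graph on $L$ vertices for which every
rewriting code has $t(\cC)\le13\,T$. When $\Delta=L-1$, the complete graph has
this property.
\end{theorem}

\begin{IEEEproof}
For $\Delta=1$, take a directed cycle and use~\eqref{eq:trivial}. For
$\Delta\ge2$, join each $v$ to $\Delta v+a\bmod L$ for $0\le a<\Delta$, and
discard loops. Put
\[
D=\ceil{\log_\Delta L}\le\frac{2\log L}{\log\Delta}.
\]
In at most $D$ steps, $v$ reaches $\Delta^Dv+b\bmod L$ for every
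$0\le b<\Delta^D$, and these are all the vertices. So the diameter is at most
$D$. The same is true of the complete graph.

Take $x=1/(4\rho)$ and $r=\log L/(3\log\rho)$. As $4\rho\le\rho^{3/2}$, and
$1-x\ge4^{-x}$ on $[0,\frac12]$, we have
\[
x^{-r}\le\rho^{3r/2}=\sqrt L,\qquad (1-x)^{-n}\le4^{xn}=\sqrt L.
\]
Lemma~\ref{lem:count} applies, and since $r\le n$ it gives
\[
t(\cC)\log_\rho\Delta\le\frac{2Dn(q-1)}{r}\log_\rho\Delta\le12\,n(q-1).
\]
Adding~\eqref{eq:trivial} yields $t(\cC)(1+\log_\rho\Delta)\le13\,n(q-1)$.
\end{IEEEproof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} prove Theorem~\ref{thm:main}. It
remains to read off the statements of~\cite{JLSB}, whose numbers we take from the
arXiv version. The first two items below are its Theorems~9, 11, 12, and~19. The
third gives the orders of growth in its Theorems~4, 8, and~15.

\begin{corollary}
Let $L\le2^{n/16}$ and $\Delta_0=\floor{\frac12\rho\log\rho}$.
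\begin{enumerate}
\item If $\Delta\le\Delta_0$, every $\Delta$-restricted graph has an efficient
code with $t(\cC)=\Omega(nq)$, and no code exceeds $O(nq)$.
\item If $\Delta\ge\Delta_0$, every $\Delta$-restricted graph has an efficient
code with
\[
t(\cC)=\Omega\left(\frac{nq\log(n/\log L)}{\log\Delta}\right),
\]
and for some such graph no code has a larger order.
\item For the complete graph, the optimum is $\Theta(nq)$ if $L\le n$, and
$\Theta(nq\log\rho/\log L)$ if $L\ge n$. An efficient code attains these orders.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
If $\Delta\le\rho^2$ then $T=\Theta(nq)$, and if $\Delta\ge\rho$ then
$T=\Theta(nq\log\rho/\log\Delta)$. Since $\rho\le\Delta_0\le\rho^2$, the first two
items follow. For the third, let $\Delta=L-1$. If $L\le n$, then
$\rho\ge n/\log n\ge\sqrt n$, so $\Delta\le\rho^2$. If $L\ge n$, then
$L\le\rho\Delta\le L^2$, so $1+\log_\rho\Delta=\Theta(\log_\rho L)$.
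\end{IEEEproof}

Outside the range $L\le2^{n/16}$, only complete graphs are treated
in~\cite{JLSB}. For $L=c^n$ with $2^{1/16}\le c\le q$, that paper obtains
$\floor{q/\ceil c}$ writes by putting one base-$\ceil c$ digit in each cell, on a
fresh range of levels each time. This needs no simplification. The matching bound
$O(q/c)$ is another instance of Lemma~\ref{lem:count}. Take $D=1$ and
\[
x=\frac{c-1}{c+1},\qquad r=\frac{n(c-1)}{2}\ln\frac{2c}{c+1}=\Omega(nc).
\]
Then $x^{-1}\le e^{2/(c-1)}$ gives $x^{-r}\le(2c/(c+1))^n$, while
$(1-x)^{-n}=((c+1)/2)^n$, so the product is at most $L$.

\section{Concluding Remarks}\label{sec:conclusion}

We obtained the optimal order of rewrites for bounded-degree data graphs from two
counting facts. A pair of cells is lost only after it has held $q-1$ digits, and
few states lie slightly above a given state. The constants were chosen to keep the
proofs short; for complete graphs, the dedicated codes of~\cite{JLSB} have better
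ones. The randomized codes of~\cite{JLSB} concern a different measure of
performance and were not considered here. It would be interesting to find an
equally short analysis for bounded-degree graphs with $L>2^{n/16}$.

\end{document}
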